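\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spect}{\operatorname{Spect}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newenvironment{pf}[1]{\medskip\noindent{\bf Proof of #1:}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{A short proof of the convergence of the eigenvalues of spiked deformations of Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_N=\frac{1}{\sqrt N}W_N+A_N$, where $W_N$ is a Hermitian Wigner matrix whose entries satisfy a Poincar\'e inequality and $A_N$ is deterministic, of arbitrary rank, with finitely many spikes. Capitaine, Donati-Martin, F\'eral and F\'evrier determined the almost sure limits of the eigenvalues of $M_N$ associated with the spikes. We give a short proof of their theorem. We switch the noise on gradually and follow one real point lying in a gap of the spectrum. An explicit potential, built from three traces of powers of the resolvent, shows that with probability bounded below this point ends up with as many eigenvalues above it as it had at the start. Concentration turns this into almost sure exact separation. The argument uses only real variables, and needs no $1/N$ expansion of a Stieltjes transform, no local law and no bound on the norm of $W_N$. The entries need not be symmetric.
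\end{abstract}

\section{Introduction}\label{intro}

It has been known since E. Wigner \cite{Wigner} that the eigenvalues of a large Hermitian matrix with independent centered entries of variance $\sigma^2/N$ are distributed according to the semicircle law $\mu_\sigma$ on $[-2\sigma,2\sigma]$. If one adds a deterministic matrix with limiting spectral distribution $\nu$, the limit becomes the free convolution $\mu_\sigma\boxplus\nu$ (see \cite{Pastur}, \cite{AGZ}). Such global results say nothing about a bounded number of eigenvalues, and these may leave the limiting support. Following the discovery by J. Baik, G. Ben Arous and S. P\'ech\'e \cite{BBP} of a phase transition for covariance matrices, this question was settled for finite rank deformations by S. P\'ech\'e \cite{Peche} in the Gaussian case, and in \cite{CDF} for more general entries.

M. Capitaine, C. Donati-Martin, D. F\'eral and M. F\'evrier \cite{CDFF} then treated deformations of arbitrary rank. Their model, which is also ours, is $M_N=X_N+A_N$ with the following assumptions.
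\begin{itemize}
\item $X_N=W_N/\sqrt N$, where $W_N$ is Hermitian of size $N$ and the $N^2$ variables $(W_N)_{ii}$, $\sqrt2\,\Re (W_N)_{ij}$, $\sqrt2\,\Im (W_N)_{ij}$, $i<j$, are independent with law $\mu$. This law is centered, has variance $\sigma^2>0$ and satisfies a Poincar\'e inequality (see the Appendix). In \cite{CDFF} it is also symmetric, which we do not require.
\item $A_N$ is deterministic and Hermitian, and its spectral measure converges weakly to a compactly supported probability measure $\nu$. Fixed numbers $\theta_1>\dots>\theta_J$ outside $\supp(\nu)$, the spikes, are eigenvalues of $A_N$ with fixed multiplicities $k_1,\dots,k_J$. The largest distance from the remaining eigenvalues to $\supp(\nu)$ tends to $0$.
\end{itemize}
Put $H(u)=u+\sigma^2\int (u-x)^{-1}d\nu(x)$. According to the main theorem of \cite{CDFF}, a spike with $H'(\theta_j)>0$ produces $k_j$ outliers converging to $H(\theta_j)$. The eigenvalues associated with any other spike converge to an edge or to a quantile of $\mu_\sigma\boxplus\nu$. The full statement is Theorem \ref{main} below, and our purpose is to give a simpler proof of it.

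The proof in \cite{CDFF} expands the mean Stieltjes transform of $M_N$ up to an error of order $N^{-2}$. It identifies the $1/N$ term with a distribution carried by the support of $\mu_\sigma\boxplus\mu_{A_N}$, and inverts the transform as in \cite{HT} to exclude eigenvalues away from that support. It then locates this support, and finally counts the eigenvalues on each side of a gap by an interpolation inspired by \cite{BS99}. S. Belinschi and M. Capitaine \cite{BC} extended this scheme to polynomials in several matrices. Two other routes are now available for excluding eigenvalues. One goes through local laws \cite{KY}, \cite{AEKS}. The other compares high moments of the resolvent first with those of a Gaussian matrix (T. Brailovskaya and R. van Handel \cite{BvH}, simplified by J. Tropp \cite{Tropp}) and then with those of a free operator (A. Bandeira, M. Boedihardjo and R. van Handel \cite{BBvH}). These theories give much more than Theorem \ref{main}, but they are substantial, and one still has to locate the gaps and count the eigenvalues afterwards.

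Here the exclusion, the location and the counting come from one estimate. Take a real $u$ away from the spectrum of $A_N$, put $g=\tr(u-A_N)^{-1}$ and suppose that $\sigma^2\tr(u-A_N)^{-2}$ stays below $1$. There are two steps.
\begin{enumerate}
\item With probability bounded below, $M_N$ has as many eigenvalues above $u+\sigma^2g$ as $A_N$ has above $u$. We follow the resolvent $G$ of $A_N+\sqrt t\,X_N$ at the real point $u+t\sigma^2g$. A potential involving only $\tr G$, $\tr G^2$ and $\tr G^8$ blows up when an eigenvalue approaches this point, and its drift is asymptotically nonpositive.
\item Each ordered eigenvalue is concentrated around its mean, so a probability bounded below is enough for an almost sure conclusion.
\end{enumerate}
We quote three classical results, none of which locates an individual eigenvalue: the convergence of the spectral measure, P. Biane's description of $\mu_\sigma\boxplus\nu$, and the concentration implied by a Poincar\'e inequality. No result of \cite{CDFF} is used.

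Several ideas are borrowed. The line $u+t\sigma^2g$ is a characteristic of the Burgers equation for the Stieltjes transform; see \cite{vSW} for the use of characteristics in random matrix theory. The closest earlier argument is the proof of band rigidity by J. Alt, L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder \cite[Section 5]{AEKS}. They show, by means of a local law, that no eigenvalue crosses a real point along a similar flow. Keeping eigenvalues away from a moving point with a resolvent potential is the barrier method of \cite{BSS}, applied to extreme eigenvalues in \cite{CT}. Traces of resolvent powers are used to detect single eigenvalues in \cite{BBvH} and \cite{BvH}, and as potentials along a Brownian interpolation by R. Wang, L. C. Lau and H. Zhou \cite{WLZ}. The integration by parts formula is that of \cite{KKP}. What appears to be new is the closed differential inequality for the potential \eqref{defV}, and the use of a test function that also records the number of eigenvalues above the barrier.

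Section \ref{free} collects what we need about free convolution. Section \ref{gap} carries out the first step and Section \ref{exact} the second. The main theorem is stated and proved in Section \ref{conv}. The Appendix contains two standard lemmas.

Our notation is as follows.
\begin{itemize}
\item[-] $\tr=\frac1N\Tr$ is the normalized trace and $\|\cdot\|$ is the operator norm.
\item[-] A Hermitian matrix $B$ has eigenvalues $\lambda_1(B)\ge\dots\ge\lambda_N(B)$ and spectral measure $\mu_B$. We set $\lambda_0(B)=+\infty$ and $\lambda_{N+1}(B)=-\infty$.
\item[-] $(E_\alpha)$ is the orthonormal basis of the Hermitian matrices formed by the $e_{ii}$, $(e_{ij}+e_{ji})/\sqrt2$ and $\sqrt{-1}\,(e_{ij}-e_{ji})/\sqrt2$, $i<j$, where the $e_{ij}$ are the matrix units. Thus $X_N=N^{-1/2}\sum_\alpha\xi_\alpha E_\alpha$, with $N^2$ independent $\xi_\alpha$ of law $\mu$. The derivative in the direction $E_\alpha$ is $\partial_\alpha$.
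\item[-] $P_\alpha$ is the projection onto the one or two coordinates occurring in $E_\alpha$. One has $E_\alpha=P_\alpha E_\alpha P_\alpha$, $\|E_\alpha\|\le1$ and, for every matrix $B$,
\begin{equation}\label{basis}
\sum_\alpha E_\alpha BE_\alpha=\Tr(B)\,I,\qquad \sum_\alpha P_\alpha=(2N-1)\,I.
\end{equation}
\end{itemize}

\section{Free convolution by a semicircular distribution}\label{free}

The norms $\|A_N\|$ are bounded and $\mu$ has moments of all orders. The global behavior of the spectrum is therefore given by the following theorem.

\begin{theorem}[{\cite{Pastur}, \cite[Theorem 5.4.5]{AGZ}}]\label{global}
Almost surely, $\mu_{M_N}$ converges weakly to $\mu_\sigma\boxplus\nu$.
\end{theorem}

The limit is described in terms of the bounded open set
$$U=\Big\{u\in\R:\ \int\frac{d\nu(x)}{(u-x)^2}>\frac1{\sigma^2}\Big\}.$$
The integral defining $H(u)$ converges absolutely for $u\notin U$.

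\begin{theorem}[\cite{Biane}]\label{biane}
The measure $\mu_\sigma\boxplus\nu$ is absolutely continuous. There is an increasing homeomorphism $\Psi$ of $\R$, equal to $H$ on $\R\setminus U$, such that $\supp(\mu_\sigma\boxplus\nu)=\Psi(\overline U)$.
\end{theorem}

We also need an elementary observation made in \cite{CDFF}, which we reprove.

\begin{lemma}\label{outside}
One has $u\notin\overline U$ if and only if $u\notin\supp(\nu)$ and $\sigma^2\int(u-x)^{-2}d\nu(x)<1$. In particular $\supp(\nu)\subset\overline U$.
\end{lemma}

\begin{pf}{Lemma \ref{outside}}
Let $f(u)=\int(u-x)^{-2}d\nu(x)$, and let $I$ be a bounded open interval disjoint from $U$. Then $\int_If<\infty$, whereas $\int_I(u-x)^{-2}du=\infty$ for every $x\in I$. By Tonelli's theorem, $\nu(I)=0$. Hence $f$ is strictly convex on $I$, and $f\le\sigma^{-2}$ on $I$ forces $f<\sigma^{-2}$ on $I$. The converse follows from the continuity of $f$ outside $\supp(\nu)$.
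\end{pf}

\section{Persistence of a gap in the spectrum}\label{gap}

This section contains the main estimate. Of $\mu$ it uses only the mean, the variance and the finiteness of the sixth moment.

\begin{proposition}\label{key}
Let $0<\delta<1$. Let $A$ be a Hermitian matrix of size $N$ and $u$ a real number such that
$$\dist(u,\Spect(A))\ge\delta\sigma,\qquad \sigma^2\tr(u-A)^{-2}\le1-\delta.$$
Let $n$ be the number of eigenvalues of $A$ above $u$, and $g=\tr(u-A)^{-1}$. Then
$$\PP\big[\lambda_{n+1}(A+X_N)<u+\sigma^2g<\lambda_n(A+X_N)\big]\ge(\delta^2/2)^7-CN^{-1/56},$$
where $C$ depends only on $\delta$ and $\mu$.
\end{proposition}

Dividing $A$, $u$ and $X_N$ by $\sigma$, we may assume that $\sigma=1$. In this section, $C$ and the constants in $O(\cdot)$ depend only on $\delta$ and $\mu$.

\subsection{The potential}

Let $\Omega$ be the relatively open set of pairs $(t,M)$, with $t\in[0,1]$ and $M$ Hermitian, such that
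$$\lambda_{n+1}(M)<u+tg<\lambda_n(M).$$
On $\Omega$ we define
$$G=(u+tg-M)^{-1},\qquad m_p=\tr G^p,\qquad h=\ell\,(m_1-g),\quad\text{where }\ell=N^{1/7},$$
and the nonnegative potential
\begin{equation}\label{defV}
V=(1+\delta-t)\,m_2+\epsilon\, e^{-Kt}\,(m_8+h^2),\qquad K=\frac{28}{\delta},\quad\epsilon=\frac{\delta^{10}}2 .
\end{equation}
The three terms have distinct roles. The term $h^2$ keeps $m_1$ close to $g$. As long as this is so, $m_2$ evolves like a solution of $y'=y^2$ with $y(0)\le1-\delta$, which does not blow up before time $1+\delta$. The term $m_8$ keeps every single eigenvalue away from $u+tg$.

On the set $S=\{(t,M)\in\Omega:\ V<1\}$ we have
\begin{equation}\label{apriori}
m_2\le\frac1\delta,\qquad m_8+h^2\le C,\qquad \|G\|\le(Nm_8)^{1/8}\le CN^{1/8}.
\end{equation}
Our test function is
$$\Phi=(1-V)^7\ \text{ on }S,\qquad \Phi=0\ \text{ elsewhere}.$$
Since $\|G\|$ tends to infinity at the boundary of $\Omega$, the function $\Phi$ vanishes near this boundary. It is therefore of class $\mathcal C^6$ in $(t,M)$ on the whole space, and its derivatives of order at most $6$ vanish outside $S$. For fixed $N$ they are bounded, by \eqref{apriori}.

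At the point $(0,A)\in\Omega$ we have $h=0$, $m_2\le1-\delta$ and $m_8\le\delta^{-8}$. Hence $V(0,A)\le1-\delta^2/2$, that is,
\begin{equation}\label{start}
\Phi(0,A)\ge(\delta^2/2)^7 .
\end{equation}

\subsection{Two deterministic estimates}

Let $\cL=\partial_t+\frac1{2N}\sum_\alpha\partial_\alpha^2$.

\begin{lemma}\label{drift}
One has $\cL\Phi\ge-CN^{-1/56}$ everywhere.
\end{lemma}

\begin{pf}{Lemma \ref{drift}}
It suffices to work on $S$. From $\partial_tG=-gG^2$ and $\partial_\alpha G=GE_\alpha G$ we get $\partial_tm_p=-pg\,m_{p+1}$ and
$$\partial_\alpha m_p=p\tr(G^{p+1}E_\alpha),\qquad
\partial_\alpha^2m_p=p\sum_{a=1}^{p+1}\tr(G^aE_\alpha G^{p+2-a}E_\alpha).$$
Summing over $\alpha$ with \eqref{basis} and setting aside the terms $a=1$ and $a=p+1$, we obtain
\begin{equation}\label{Lm}
\cL m_p=p\,(m_1-g)\,m_{p+1}+\frac p2\sum_{a=2}^{p}m_a\,m_{p+2-a}.
\end{equation}
For $p=1$ this reads $\cL h=m_2h$. By Parseval's identity $\sum_\alpha(\partial_\alpha m_1)^2=m_4/N$, and $m_4\le m_2+m_8\le C$. Thus
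$$\cL(h^2)=2m_2h^2+\ell^2m_4/N^2=2m_2h^2+O(N^{-1}).$$
For $p=2$ and $p=8$, the first term of \eqref{Lm} is small, because \eqref{apriori} gives
$$|m_1-g|\,|m_{p+1}|\le\ell^{-1}|h|\,\|G\|\,m_p\le CN^{1/8-1/7}=CN^{-1/56}.$$
By H\"older's inequality, $|m_a|\le m_2^{(8-a)/6}m_8^{(a-2)/6}$ for $2\le a\le8$, so that $|m_am_{10-a}|\le m_2m_8$. Therefore
$$\cL m_2\le m_2^2+CN^{-1/56},\qquad \cL m_8\le28\,m_2m_8+CN^{-1/56}.$$
Altogether,
$$\cL V\le m_2\big[(1+\delta-t)m_2-1\big]+\epsilon e^{-Kt}\big[28m_2-K\big](m_8+h^2)+CN^{-1/56}.$$
Both brackets are nonpositive on $S$, so $\cL V\le CN^{-1/56}$. The lemma follows, since
$$\cL\Phi=-7(1-V)^6\cL V+\frac{21}N(1-V)^5\sum_\alpha(\partial_\alpha V)^2\ge-7(1-V)^6\cL V.$$
\end{pf}

The next lemma handles non-Gaussian entries. Its point is that summing over the $N^2$ directions costs only a factor $N$.

\begin{lemma}\label{deriv}
For $1\le k\le6$, one has everywhere
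$$|\partial_\alpha^k\Phi|\le C\ell^k\qquad\text{and}\qquad\sum_\alpha|\partial_\alpha^k\Phi|\le CN\ell^k .$$
\end{lemma}

\begin{pf}{Lemma \ref{deriv}}
Again we work on $S$. Put $w_\alpha=\tr\big(P_\alpha(G^2+G^8)\big)\ge0$. By \eqref{basis} and \eqref{apriori}, $w_\alpha\le C$ and $\sum_\alpha w_\alpha\le CN$. It is thus enough to prove that $|\partial_\alpha^k\Phi|\le C\ell^kw_\alpha$.

Let $p\in\{1,2,8\}$ and $b=p+k$. The derivative $\partial_\alpha^km_p$ is a sum of a bounded number of terms $\tr(G^{a_1}E_\alpha\cdots G^{a_k}E_\alpha)$ with $a_i\ge1$ and $\sum_ia_i=b$. If $v$ is a unit vector in the range of $P_\alpha$ and $1\le a\le b$, Jensen's inequality gives
$$|\langle v,G^av\rangle|\le\langle v,|G|^bv\rangle^{a/b}\le\big(\Tr(P_\alpha|G|^b)\big)^{a/b}.$$
The right-hand side therefore bounds $\|P_\alpha G^aP_\alpha\|$. Since $E_\alpha=P_\alpha E_\alpha P_\alpha$ has norm at most $1$ and rank at most $2$,
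$$|\tr(G^{a_1}E_\alpha\cdots G^{a_k}E_\alpha)|\le\frac2N\prod_{i=1}^k\|P_\alpha G^{a_i}P_\alpha\|\le2\tr(P_\alpha|G|^{p+k}).$$
As $\|G\|\le C\ell$, we deduce that
$$|\partial_\alpha^km_2|+|\partial_\alpha^km_8|\le C\|G\|^kw_\alpha\le C\ell^kw_\alpha,\qquad
|\partial_\alpha^kh|\le C\ell\,\|G\|^{k-1}w_\alpha\le C\ell^kw_\alpha .$$
On $S$, the function $\Phi$ is a polynomial with bounded coefficients in the bounded quantities $m_2$, $m_8$ and $h$. By the chain rule, $\partial_\alpha^k\Phi$ is a combination, with bounded coefficients, of products of $j\ge1$ derivatives of these three quantities, of total order $k$. Each such product is bounded by $C\ell^kw_\alpha^j\le C\ell^kw_\alpha$.
\end{pf}

\subsection{Interpolation}

\begin{pf}{Proposition \ref{key}}
Let $F(t)=\E\,\Phi(t,A+\sqrt t\,X_N)$. This function is continuous on $[0,1]$, and for $0<t<1$,
$$F'(t)=\E\,\partial_t\Phi+\frac1{2\sqrt{tN}}\sum_\alpha\E[\xi_\alpha\,\partial_\alpha\Phi],$$
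all derivatives of $\Phi$ being evaluated at $(t,A+\sqrt t\,X_N)$. As a function of $\xi_\alpha$ alone, $\partial_\alpha\Phi$ has $k$-th derivative $(t/N)^{k/2}\partial_\alpha^{k+1}\Phi$. We apply the integration by parts formula of Lemma \ref{ipp} conditionally on the other variables, and bound its remainder by the first estimate of Lemma \ref{deriv}. This gives
$$F'(t)=\E\,\cL\Phi+\sum_{k=2}^4\frac{c_k\,t^{(k-1)/2}}{2N^{(k+1)/2}}\,\E\sum_\alpha\partial_\alpha^{k+1}\Phi+O\big(N^2\cdot N^{-3}\ell^6\big).$$
The last term is $O(N^{-1/7})$. By the second estimate of Lemma \ref{deriv}, the term of index $k$ is $O\big(N(\ell/\sqrt N)^{k+1}\big)=O(N^{-1/14})$. Lemma \ref{drift} now yields $F'(t)\ge-CN^{-1/56}$. Since $\Phi$ is at most $1$ and vanishes outside $\Omega$, we conclude from \eqref{start} that
$$\PP\big[(1,A+X_N)\in\Omega\big]\ge F(1)\ge(\delta^2/2)^7-CN^{-1/56}.$$
\end{pf}

\section{Exact separation of eigenvalues}\label{exact}

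We return to a general $\sigma$. Let $\cO=\R\setminus(\overline U\cup\{\theta_1,\dots,\theta_J\})$, and let $i_N(u)$ be the number of eigenvalues of $A_N$ above $u$.

\begin{theorem}\label{sep}
Almost surely, for every $u\in\cO$,
$$\limsup_{N\to\infty}\lambda_{i_N(u)+1}(M_N)\le H(u)\le\liminf_{N\to\infty}\lambda_{i_N(u)}(M_N).$$
\end{theorem}

\begin{pf}{Theorem \ref{sep}}
Fix $u\in\cO$ and write $i_N=i_N(u)$. By Lemma \ref{outside}, $u\notin\supp(\nu)$, and $u$ is not a spike. Hence $\dist(u,\Spect(A_N))$ is bounded below for large $N$. The weak convergence of $\mu_{A_N}$ and Lemma \ref{outside} then give
$$x_N:=u+\sigma^2\tr(u-A_N)^{-1}\to H(u),\qquad\lim_N\sigma^2\tr(u-A_N)^{-2}<1 .$$
So Proposition \ref{key} applies for large $N$ with a fixed $\delta$, and the event
$$\{\lambda_{i_N+1}(M_N)<x_N<\lambda_{i_N}(M_N)\}$$
has probability bounded below. For large $N$ it must meet the event $B_N$ of Lemma \ref{conc}, on which every eigenvalue is within $N^{-1/4}$ of its mean, because $\PP(B_N)\to1$. At two outcomes in $B_N$, the values of each $\lambda_k(M_N)$ differ by at most $2N^{-1/4}$. Consequently, on the whole of $B_N$,
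$$\lambda_{i_N+1}(M_N)-2N^{-1/4}<x_N<\lambda_{i_N}(M_N)+2N^{-1/4}.$$
By the Borel--Cantelli lemma, almost surely $B_N$ occurs for all large $N$. This event does not depend on $u$.
\end{pf}

\begin{remark}
Let $[a,b]\subset\cO$. Applying Theorem \ref{sep} at a point slightly below $a$ and at a point slightly above $b$ gives the form of exact separation stated in \cite{CDFF}: almost surely, for large $N$, $\lambda_{i_N(a)+1}(M_N)<H(a)$ and $\lambda_{i_N(a)}(M_N)>H(b)$.
\end{remark}

\section{Convergence of eigenvalues}\label{conv}

We can now prove the main result of \cite{CDFF} (Theorem 8.1 there). Let $Q$ be the distribution function of $\mu_\sigma\boxplus\nu$, which is continuous. By Lemma \ref{outside}, the condition $\theta_j\notin\overline U$ is equivalent to $H'(\theta_j)>0$.

\begin{theorem}\label{main}
Let $n_{j-1}+1,\dots,n_{j-1}+k_j$ be the ranks of $\theta_j$ among the eigenvalues of $A_N$ in decreasing order. The following holds almost surely, for all $1\le j\le J$ and $1\le i\le k_j$.
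\begin{itemize}
\item[1)] If $\theta_j\notin\overline U$, then $\lambda_{n_{j-1}+i}(M_N)$ converges to $H(\theta_j)$, which lies outside $\supp(\mu_\sigma\boxplus\nu)$.
\item[2)] If $\theta_j\in\overline U$, let $[s,t]$ be the connected component of $\overline U$ containing it.
\begin{itemize}
\item[a)] If $\theta_j$ lies to the right (resp.\ left) of all the components of $\supp(\nu)$ contained in $[s,t]$, then $\lambda_{n_{j-1}+i}(M_N)$ converges to $H(t)$ (resp.\ $H(s)$), a boundary point of $\supp(\mu_\sigma\boxplus\nu)$.
\item[b)] If $\theta_j$ lies between two components of $\supp(\nu)$ contained in $[s,t]$, then $\lambda_{n_{j-1}+i}(M_N)$ converges to the unique solution $q$ of $Q(q)=\alpha_j$, where
$$\alpha_j=1-\lim_N\frac{n_{j-1}}N=\nu(]-\infty,\theta_j]).$$
\end{itemize}
\end{itemize}
\end{theorem}

\begin{pf}{Theorem \ref{main}}
We fix an outcome for which the conclusions of Theorems \ref{global} and \ref{sep} hold. Write $k=n_{j-1}+i$ and $y_N=\lambda_k(M_N)$. If $u<\theta_j<u'$ with $u,u'\in\cO$, then $i_N(u')+1\le k\le i_N(u)$. Since $H=\Psi$ on $\cO$, Theorem \ref{sep} gives
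\begin{equation}\label{squeeze}
\Psi(u)\le\liminf_Ny_N\le\limsup_Ny_N\le\Psi(u').
\end{equation}

1) A punctured neighborhood of $\theta_j$ lies in $\cO$. Letting $u$ and $u'$ tend to $\theta_j$ gives $y_N\to\Psi(\theta_j)=H(\theta_j)$, which is not in $\Psi(\overline U)$.

2) Since $[s,t]$ is a component of the closed set $\overline U$ and there are finitely many spikes, points of $\cO$ accumulate at $s$ from the left and at $t$ from the right. By \eqref{squeeze}, all limit points of $(y_N)$ lie in $I=[\Psi(s),\Psi(t)]$.

Let $Q_N$ be the distribution function of $\mu_{M_N}$, so that $Q_N\to Q$ pointwise. If $y$ is a limit point of $(y_N)$ and $\eta>0$, then along a subsequence
$$Q_N(y-\eta)\le1-k/N\le Q_N(y+\eta).$$
Since $\theta_j$ is not an atom of $\nu$, the middle term tends to $\alpha_j=\nu(]-\infty,\theta_j])$. Hence $Q(y)=\alpha_j$. Now $I$ is contained in $\supp(\mu_\sigma\boxplus\nu)$, so $Q$ is strictly increasing on $I$. Thus $y_N$ converges to the unique $y\in I$ such that $Q(y)=\alpha_j$.

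It remains to identify $y$. For $u\in\cO$ and $\eta>0$, Theorem \ref{sep} shows that $Q_N(\Psi(u)-\eta)\le1-i_N(u)/N\le Q_N(\Psi(u)+\eta)$ for large $N$. Therefore
\begin{equation}\label{mass}
Q(\Psi(u))=\nu(]-\infty,u]),\qquad u\in\cO .
\end{equation}
Letting $u\uparrow s$ and $u\downarrow t$ within $\cO$, we get
$$Q(\Psi(s))=\nu(]-\infty,s[),\qquad Q(\Psi(t))=\nu(]-\infty,t]).$$

a) As $\supp(\nu)\subset\overline U$, every component of $\supp(\nu)$ that meets $[s,t]$ is contained in it. The assumption therefore gives $\nu([\theta_j,t])=0$ (resp.\ $\nu([s,\theta_j])=0$). Hence $y=\Psi(t)$ (resp.\ $y=\Psi(s)$). The points $s$ and $t$ belong to the boundary of $\overline U$, and so not to $U$. By Theorem \ref{biane}, their images are $H(s)$ and $H(t)$, and are boundary points of $\supp(\mu_\sigma\boxplus\nu)$.

b) We only have to check that $Q(q)=\alpha_j$ has no solution outside $I$. For $u\in\cO$ with $u>t$, the open interval $]\theta_j,u[$ meets $\supp(\nu)$, so $Q(\Psi(u))>\alpha_j$ by \eqref{mass}. Such points $u$ accumulate at $t$, whence $Q>\alpha_j$ to the right of $I$. In the same way, $Q<\alpha_j$ to the left of $I$.
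\end{pf}

\begin{remark}
The proof does not require $\overline U$ or $\supp(\nu)$ to have finitely many connected components.
\end{remark}

\section{Appendix}

The law $\mu$ satisfies a Poincar\'e inequality if, for some constant $C_\mu$, one has $\operatorname{Var}_\mu(f)\le C_\mu\int|f'|^2d\mu$ for every $\mathcal C^1$ function $f$ with $f,f'\in L^2(\mu)$. This inequality tensorizes and implies exponential concentration (see \cite{GM} and \cite[Chapters 3 and 5]{Ledoux}). More precisely, there are $C,c>0$, depending only on $\mu$, such that for every $d$, every $1$-Lipschitz function $f:\R^d\to\R$ and every $x>0$,
\begin{equation}\label{expconc}
\mu^{\otimes d}\Big(\Big|f-\int f\,d\mu^{\otimes d}\Big|>x\Big)\le Ce^{-cx}.
\end{equation}
In particular, all the moments of $\mu$ are finite.

\begin{lemma}\label{conc}
The events $B_N=\{\max_{1\le k\le N}|\lambda_k(M_N)-\E\lambda_k(M_N)|\le N^{-1/4}\}$ satisfy $\PP(B_N^c)\le CNe^{-cN^{1/4}}$.
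\end{lemma}

\begin{pf}{Lemma \ref{conc}}
By Weyl's inequality, $\sqrt N\lambda_k(M_N)$ is a $1$-Lipschitz function of $(\xi_\alpha)$. Apply \eqref{expconc} with $x=N^{1/4}$ and sum over $k$.
\end{pf}

\begin{lemma}[cf.\ \cite{KKP}]\label{ipp}
Let $\xi$ be a real random variable with $\E\xi=0$, $\E\xi^2=1$ and $\E\xi^6<\infty$. There are constants $c_2,c_3,c_4$ and $C$, depending only on its law, such that for every $f$ of class $\mathcal C^5$,
$$\Big|\E[\xi f(\xi)]-\E f'(\xi)-\sum_{k=2}^4c_k\,\E f^{(k)}(\xi)\Big|\le C\sup_\R|f^{(5)}|,$$
provided that the supremum is finite.
\end{lemma}

\begin{pf}{Lemma \ref{ipp}}
The equations $\E[\xi f(\xi)]=\sum_{k=0}^4c_k\,\E f^{(k)}(\xi)$ for $f=1,x,\dots,x^4$ form a triangular system with nonzero diagonal. Its solution has $c_0=0$ and $c_1=1$. We may therefore subtract from $f$ its Taylor polynomial of degree $4$ at $0$. Then $|f^{(k)}(x)|\le|x|^{5-k}\sup|f^{(5)}|$ for $0\le k\le4$, and each term is bounded as required.
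\end{pf}

\end{document}
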